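# Low temperature asymptotics of the topological susceptibility of the O(3) model in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Berg–Lüscher topological charge of the nearest-neighbour O(3) model on a two-dimensional torus. We prove that the topological susceptibility equals $\exp(-(\varepsilon+o(1))\beta)$ as $\beta\to\infty$, where $\varepsilon$ is the infimum of the energy over configurations with non-zero charge. This establishes Lüscher's prediction of 1982 at exponential order. We also show that $\varepsilon<6.58$, so that the value $6.69$ quoted in the literature is not the true rate.

## 1 Introduction

We consider the O(3) model, also called the classical Heisenberg model, on the torus $T_L=(\mathbb Z/L\mathbb Z)^2$. Spins $s_x\in S^2$ are distributed according to
$$\mathbb P(\mathrm ds)\propto \mathrm e^{-\beta H(s)}\prod_x\mathrm ds_x,\qquad H(s)=\sum_{x\sim y}(1-s_x\cdot s_y).$$
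Interpolating between the spins gives a map from the continuous torus to $S^2$, whose degree $Q$ is the topological charge. Our subject is the topological susceptibility $\mathbb E[Q^2]/L^2$ at low temperature. We prove
$$\lim_{\beta\to\infty}\frac1\beta\log\limsup_{L\to\infty,\ L\text{ even}}\frac{\mathbb E[Q^2]}{L^2}=-\varepsilon,\qquad \varepsilon=\inf\{H(s):Q(s)\neq0\},$$
and the same with $\liminf$ in place of $\limsup$. The infimum runs over configurations on $\mathbb Z^2$ that are constant outside a finite set. We also show that the charge becomes non-zero when $L$ passes the scale $\mathrm e^{\varepsilon\beta/2}$.

### 1.1 Main challenge and literature

The charge $Q$ was introduced by Berg and Lüscher [4]. A continuum map of non-zero degree has energy at least $4\pi$, and the perturbative renormalization group suggests a susceptibility of order $\beta^2\mathrm e^{-4\pi\beta}$. The simulations in [4] did not follow this law. Berg [3] and Lüscher [14] attributed the failure to *dislocations*, which are charged configurations of the size of a lattice cell with energy below $4\pi$. Lüscher predicted, by a semiclassical argument, that the least dislocation energy sets the exponential rate. He found the value $6.69$ numerically; see also [5, Section 3].

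Simulations have confirmed the failure of perturbative scaling [5, 6, 7]. Whether the semiclassical picture describes the full measure is explicitly questioned in [5]. Formal expansions for the charge fluctuations appear in [20].

On the rigorous side, Aru, Garban and Sepúlveda [2] identified the local Gaussian limit of the model as $\beta\to\infty$. Exponential decay of correlations at all temperatures was proved recently [15, 8], and a continuum limit of the spin field is constructed in [16]. We do not use these results, and we know of no earlier determination of the rate of $\mathbb E[Q^2]/L^2$.

The lower bound is elementary: one inserts dislocations into conditionally independent boxes. The difficulty is the upper bound. Dislocations lie at distance about $\mathrm e^{\varepsilon\beta/2}$ from each other, and one has to show that charges of all sizes up to this length contribute less. A large charge becomes cheaper as the magnetization of large blocks decreases. For blocks of side $\mathrm e^{2\pi\beta u}$, the Gaussian domination of Fröhlich, Simon and Spencer [10] bounds the squared magnetization from below by $1-3u$. We need to reach $u=\varepsilon/4\pi$, which may exceed $\frac12$, so even $1-2u$ would not suffice.

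Our main tool is a form of Gaussian domination in which, to leading order, only the part of the source tangent to the sphere is paid for. It gives the lower bound $\frac1{1+u}-u$, which is positive up to $u=\frac{\sqrt5-1}2$. The deduction uses that radial fluctuations cannot help a block spin to shrink, in the spirit of the control interpretation of curvature flow by Kohn and Serfaty [12]. Two further ingredients are classical. One is Hersch's conformal argument [11]. The other is that reflection positivity makes topological densities negatively correlated at a distance [1, 21].

We do not determine the subexponential prefactor, nor the numerical value of $\varepsilon$ beyond the bound $\varepsilon<6.58$. We define $Q$ with alternating diagonals, as in [18], because the upper bound needs a reflection symmetric triangulation. The lower bound and the estimate $\varepsilon<6.58$ hold, with the same proofs, for parallel diagonals.

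### 1.2 Outline

Section 2 states the main theorems and their ingredients, and Section 3 deduces the former from the latter. Section 4 contains the consequences of reflection positivity. Section 5 bounds block spins from below, and Section 6 uses this to show that the smoothed spin field is rarely small. Section 7 treats the charge carried by the lattice scale. The lower bound is proved in Section 8 and the estimate on $\varepsilon$ in Section 9. Three deterministic lemmas are postponed to Appendix A.

### 1.3 Notation

Throughout, $L\ge4$ is even, and functions on $T_L$ are viewed as periodic functions on $\mathbb Z^2$. Spatial distances are taken in the maximum norm, and a plaquette is identified with its centre. Edges $e=(x,y)$ point in a positive coordinate direction. We write $\nabla f_e=f_y-f_x$ and $\bar s_e=\frac12(s_x+s_y)$.

For real $\ell\ge1$ let $\Lambda_\ell(x)=\{y\in\mathbb Z^2:|y-x|_\infty<\ell\}$. Let $A_\ell f(x)$ be the average of $f$ over $\Lambda_\ell(x)$, and $M_\ell=A_\ell s$. Thus $M_1=s$. We write $\|\nabla f\|_\Lambda$ for the $\ell^2$ norm over the edges with both ends in $\Lambda$, and $H_\Lambda=\frac12\|\nabla s\|_\Lambda^2$.

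By the Riesz theorem, a linear functional bounded by $K\|\nabla f\|_\Lambda$ has the form $\sum_eF_e\nabla f_e$, with $F$ supported on the edges of $\Lambda$ and $\|F\|\le K$. We say that $F$ *represents* the functional.

The norm of $L^2(\mathbb P)$ is $\|\cdot\|_2$. Constants $c,C>0$ are absolute unless stated otherwise.

## 2 Main results

This section collects the ingredients of the proof. They lead to Theorems 2.10 and 2.11.

**2.1.** Cut each plaquette along the diagonal that joins its two corners with $x_1+x_2$ even. Let $\tilde f$ be the piecewise affine interpolation of $f$ on this triangulation. For each plaquette $p$ we have $\int_p|\nabla\tilde f|^2=\frac12\sum_{e\subset\partial p}|\nabla f_e|^2$.

A configuration is *exceptional* if $\tilde s$ has a zero. This has probability zero. For other configurations put
$$q_p=\frac1{4\pi}\int_p\frac{\tilde s\cdot(\partial_1\tilde s\times\partial_2\tilde s)}{|\tilde s|^3},\qquad Q=\sum_pq_p .$$
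So $4\pi q_p$ is the signed area of two spherical triangles, $|q_p|\le1$, and $Q\in\mathbb Z$ is the degree of $\tilde s/|\tilde s|$. The same definition applies to configurations on $\mathbb Z^2$ that are constant outside a finite set. The *dislocation energy* $\varepsilon$ is the infimum of $H$ over those that are non-exceptional and have $Q\ne0$.

**Theorem 2.2** (Section 9). $0<\varepsilon<6.58$.

**Theorem 2.3** (Section 8). For every $\delta>0$ there exist $\beta_0$, $L_0$ and a function $\pi(\beta)\to0$ such that for $\beta\ge\beta_0$, $L\ge L_0$ and $T\ge1$,
$$\mathbb E[Q^2]\ge L^2\mathrm e^{-(\varepsilon+\delta)\beta},\qquad \mathbb P(|Q|\le T)\le\pi(\beta)+\frac TL\,\mathrm e^{(\varepsilon+\delta)\beta/2}.$$

For the upper bound we follow the charge while the spin field is smoothed.

**2.4.** Lemma A.2 provides a radial probability density $\rho\in C_c^\infty(\mathbb R^2)$ and constants $R,t_0$, which we fix. For $t\ge t_0$ and $x\in\mathbb R^2$ put
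$$\omega_{t,x}(y)=\int_{y+[-\frac12,\frac12]^2}t^{-2}\rho\Big(\frac{x-z}t\Big)\mathrm dz,\qquad m_t(x)=\sum_{y\in\mathbb Z^2}\omega_{t,x}(y)s_y .$$
Then $|m_t|\le1$ and $|\partial_tm_t|+|\nabla m_t|\le C/t$.

Fix a smooth vector field $\alpha$ on $\mathbb R^3$ with $\alpha(z)=z/(4\pi|z|^3)$ for $|z|\ge\frac1{10}$. Its divergence $\varphi$ vanishes for $|z|\ge\frac1{10}$. For a Lipschitz map $g$ from the continuous torus to $\mathbb R^3$ let
$$D(g)=\int\alpha(g)\cdot(\partial_1g\times\partial_2g).$$
By Stokes' theorem,
$$D(g_b)-D(g_a)=\int_a^b\!\!\int\varphi(g_\tau)\det(\partial_\tau g_\tau,\partial_1g_\tau,\partial_2g_\tau)\,\mathrm dx\,\mathrm d\tau \tag{1}$$
for smooth families $(g_\tau)$. By mollification, (1) also holds for the linear interpolation between two Lipschitz maps. All this applies equally to maps on $\mathbb R^2$ that are constant outside a compact set.

We call $(w_p)$ an *odd density of range $r\ge1$* if each $w_p$ is a bounded function of the spins in $\Lambda_r(p)$, and $w_{\theta p}(s)=-w_p(s\circ\theta)$ for every reflection $\theta$ in a line $x_i=k$ with $k\in\mathbb Z$. These reflections preserve the triangulation.

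**Lemma 2.5** (Section 4). An odd density of range $r$ satisfies $\mathbb E\big[(\sum_pw_p)^2\big]\le Cr^2L^2\max_p\mathbb E[w_p^2]$.

The first smoothing step removes the dislocations.

**Theorem 2.6** (Section 7). For every $\delta>0$ there exist $\beta_0,L_0$ such that for $\beta\ge\beta_0$ and $L\ge L_0$,
$$\mathbb E\big[(Q-D(m_{t_0}))^2\big]\le L^2\mathrm e^{-(\varepsilon-\delta)\beta}.$$

The next three results control all larger scales.

**Theorem 2.7** (Section 4). There is a $C_0>0$ such that for $\beta\ge2$ and all $h_e\in\mathbb R^3$ with $|h_e|\le\frac14$,
$$\mathbb E\exp\sum_e\Big(\beta\,h_e\cdot\nabla s_e-\frac\beta2\big(|h_e|^2-(h_e\cdot\bar s_e)^2\big)-C_0|h_e|^2\Big)\le1 .$$

Write $\ell_u=\mathrm e^{2\pi\beta u}$ and $\psi(u)=\frac1{1+u}-u$.

**Theorem 2.8** (Consequence of Theorem 5.4). Let $0\le u<\frac{\sqrt5-1}2$ and $\delta>0$. Then $\mathbb P(|M_{\ell_u}(0)|^2<\psi(u)-\delta)\to0$ as $\beta\to\infty$, uniformly in $L\ge20\ell_u$.

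**Theorem 2.9** (Section 6). For all large $\beta$, all $t\in[t_0,\mathrm e^{7\beta/2}]$, all $L\ge20Rt$ and all $x\in\mathbb R^2$,
$$\mathbb P\big(|m_t(x)|\le\tfrac1{10}\big)\le t^2\mathrm e^{-7\beta}.$$

Since $\varepsilon<7$, these scales contribute less than the dislocations, and we obtain the main theorems.

**Theorem 2.10.** There is a $C>0$ with the following property. For every $\delta>0$ there exist $\beta_0,L_0$ such that for all $\beta\ge\beta_0$ and all even $L\ge L_0$,
$$L^2\mathrm e^{-(\varepsilon+\delta)\beta}\le\mathbb E[Q^2]\le L^2\mathrm e^{-(\varepsilon-\delta)\beta}+\frac C\beta .$$

Dividing by $L^2$ and letting $L\to\infty$ gives the formula in the introduction.

**Theorem 2.11.** Let $L=L(\beta)$ be even, with $\beta^{-1}\log L\to a\in(0,\infty)$ as $\beta\to\infty$.

(a) If $a<\varepsilon/2$, then $\mathbb P(Q=0)\to1$.

(b) If $a>\varepsilon/2$, then $\beta^{-1}\log|Q|\to a-\varepsilon/2$ in probability.

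## 3 Proof of Theorem 2.10 and Theorem 2.11

Besides the statements above we use one consequence of Gaussian domination, which is proved in 4.2:
$$\mathbb E|\nabla m_t(x)|^2\le\frac C{\beta t^2}\qquad(t\ge t_0,\ L\ge20Rt). \tag{2}$$

*Proof of Theorem 2.10.* The lower bound is part of Theorem 2.3. Let $t_1=\min\{\mathrm e^{7\beta/2},L/(20R)\}$, which exceeds $t_0$ for large $\beta$ and $L$. We decompose
$$Q=\big(Q-D(m_{t_0})\big)-\int_{t_0}^{t_1}\frac{\mathrm d}{\mathrm dt}D(m_t)\,\mathrm dt+D(m_{t_1}).$$

By (1), $\frac{\mathrm d}{\mathrm dt}D(m_t)=\sum_pw_p$ with
$$w_p=\int_p\varphi(m_t)\det(\partial_tm_t,\partial_1m_t,\partial_2m_t).$$
Smoothing commutes with reflections, and a reflection changes the sign of the determinant. So $(w_p)$ is an odd density of range $Ct$. Its integrand is bounded by $Ct^{-3}\mathbf 1\{|m_t|\le\frac1{10}\}$, and Theorem 2.9 gives $\mathbb E[w_p^2]\le Ct^{-4}\mathrm e^{-7\beta}$. By Lemma 2.5,
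$$\Big\|\frac{\mathrm d}{\mathrm dt}D(m_t)\Big\|_2\le\frac{CL}t\,\mathrm e^{-7\beta/2}.$$

Similarly, $D(m_{t_1})$ is the sum of an odd density of range $Ct_1$ that is bounded by $Ct_1^{-1}\int_p|\nabla m_{t_1}|$. By (2) and Lemma 2.5,
$$\|D(m_{t_1})\|_2\le\frac{CL}{t_1\sqrt\beta}\le\frac{C(L\mathrm e^{-7\beta/2}+1)}{\sqrt\beta}.$$

Minkowski's inequality and Theorem 2.6 now give
$$\|Q\|_2\le L\mathrm e^{-(\varepsilon-\delta)\beta/2}+C\beta L\mathrm e^{-7\beta/2}+C\beta^{-1/2}.$$
As $\varepsilon<7$ and $\delta$ is arbitrary, the upper bound follows. ∎

*Proof of Theorem 2.11.* In case (a), $\mathbb P(Q\ne0)\le\mathbb E[Q^2]\to0$. In case (b), let $\delta>0$ be small. Chebyshev's inequality and Theorem 2.10 give $\mathbb P(|Q|\ge L\mathrm e^{-(\varepsilon/2-\delta)\beta})\to0$. Theorem 2.3 gives $\mathbb P(|Q|\le L\mathrm e^{-(\varepsilon/2+\delta)\beta})\to0$. ∎

## 4 Reflection positivity and Gaussian domination

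*Proof of Lemma 2.5.* Let $\theta$ be a reflection in a line $x_i=k$. On the torus it fixes two lines of sites. Given the spins on these lines, the two halves are independent and are mirror images in law. Hence $\mathbb E[F(s)F(s\circ\theta)]\ge0$ if $F$ depends only on one closed half.

Let $S_j$ be the sum of $w_p$ over the plaquettes in the strip $2j\le x_1\le2j+2$. The reflection $\theta$ in $x_1=j+j'+1$ gives $S_{j'}(s)=-S_j(s\circ\theta)$. If the centre lines of the two strips are at distance at least $2r+1$, then $S_j$ depends only on one half, so $\mathbb E[S_jS_{j'}]\le0$. For each $j$ at most $4r$ indices $j'$ remain. Therefore
$$\mathbb E\Big[\Big(\sum_jS_j\Big)^2\Big]\le4r\sum_j\mathbb E[S_j^2].$$
Now split each strip into $2\times2$ blocks and repeat the argument in the second direction. ∎

For $a\in\mathbb R^3$ let $v_a(z)=(2\beta/\pi)^{3/4}\mathrm e^{-\beta|z-a|^2}$, an element of the real Hilbert space $\mathcal H=L^2(\mathbb R^3)$. Then $\langle v_a,v_b\rangle=\mathrm e^{-\beta|a-b|^2/2}$. For a family $U=(U_e)$ of contractions on $\mathcal H$ define
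$$Z(U)=\int\prod_{e=(x,y)}\langle v_{s_x},U_ev_{s_y}\rangle\prod_x\mathrm ds_x .$$
So $Z(I)$ is the partition function. The next lemma is the standard maximiser argument of [9, 10].

**Lemma 4.1.** $|Z(U)|\le Z(I)$.

*Proof.* Cut the torus into two equal halves by two parallel lines through midpoints of edges. Integrate the spins in each half, keeping a tensor factor $v_{s_x}$ for every cut edge. This gives vectors $\Phi_\pm\in\mathcal H^{\otimes2L}$ with $Z(U)=\langle\Phi_-,V\Phi_+\rangle$, where $V$ is a tensor product of contractions.

Moreover, $\|\Phi_\pm\|^2=Z(U^\pm)$. Here $U^\pm$ agrees with $U$ in one half, is its mirror image in the other, and equals $I$ on the cut edges. In the mirror image, adjoints are taken on edges whose orientation is reversed. Thus $Z(U)^2\le Z(U^+)Z(U^-)$.

Consider the finitely many families with values in $\{I\}\cup\{U_e,U_e^*\}_e$. Among those that maximise $|Z|$, take one with the fewest entries different from $I$. If it has such an entry, cut through that edge. Both reflected families are maximisers, and one of them has fewer entries different from $I$. This is a contradiction, so $I$ is a maximiser. ∎

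**4.2.** Taking translations for the $U_e$ gives the usual Gaussian domination [10]: for all $h_e\in\mathbb R^3$,
$$\mathbb E\exp\Big(\beta\sum_eh_e\cdot\nabla s_e\Big)\le\exp\Big(\frac\beta2\sum_e|h_e|^2\Big). \tag{3}$$

Let $B\ge0$ be a symmetric matrix indexed by the edges, with $\|B\|\le\vartheta<1$. Apply (3) with $h^i=\beta^{-1/2}B^{1/2}\gamma^i$, where $\gamma^1,\gamma^2,\gamma^3$ are independent standard Gaussian vectors, and average over them. This yields
$$\mathbb E\exp\Big(\frac\beta2\sum_{i=1}^3\langle\nabla s^i,B\nabla s^i\rangle\Big)\le\det(1-B)^{-3/2}\le\exp\Big(\frac{3\operatorname{tr}B}{2(1-\vartheta)}\Big). \tag{4}$$
In particular, for every set of sites $\Lambda$,
$$\mathbb E\,\mathrm e^{\vartheta\beta H_\Lambda}\le(1-\vartheta)^{-3|\Lambda|}. \tag{5}$$

Expanding (3) to second order gives $\mathbb E|\sum_eF_e\nabla s_e|^2\le3\|F\|^2/\beta$. The coefficients of the spins in $\partial_im_t(x)$ sum to zero, have $\ell^2$ norm at most $Ct^{-2}$, and are supported in a box of side $Ct$. By the Poincaré inequality, this functional is represented by an $F$ with $\|F\|\le C/t$. This proves (2).

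To prove Theorem 2.7 we replace the translations by a vector field that is almost tangent to the sphere.

*Proof of Theorem 2.7.* By Lemma 4.1 it suffices to find, for $0<|h|\le\frac14$, a contraction $U$ such that for all $a,b\in S^2$, with $c=\frac12(a+b)$,
$$\frac{\langle v_a,Uv_b\rangle}{\langle v_a,v_b\rangle}\ge\exp\Big(\beta h\cdot(b-a)-\frac\beta2\big(|h|^2-(h\cdot c)^2\big)-C_0|h|^2\Big). \tag{6}$$

Put $r=1/(2|h|)\ge2$. Let $\zeta$ be a centred Gaussian vector with covariance $I/(4\beta)$, conditioned on $|\zeta|\le r-1$. By Chebyshev's inequality, the conditioning event has probability at least $1-12|h|^2/\beta\ge\mathrm e^{-12|h|^2}$. The vector $\zeta$ is centred, with covariance $\sigma^2I$ for some $\sigma^2\le1/(4\beta)$. Define
$$V(z)=(1+\sigma^2)h-(h\cdot z)z .$$

For $|z|\le r$ its derivative satisfies $\|V'(z)\|\le2|h||z|\le1$. So the maps $z\mapsto z\pm\frac12V(z)$ are injective on this ball, with Jacobians $J_\pm>0$. The operators
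$$T_\pm f(z)=\mathbf 1_{\{|z|\le r\}}J_\pm(z)^{1/2}f\big(z\pm\tfrac12V(z)\big)$$
are therefore contractions. Let $U=T_-^*T_+$. Expanding the squares in the exponent shows that the left-hand side of (6) equals
$$\Big(\frac{2\beta}\pi\Big)^{3/2}\int_{|z|\le r}\mathrm e^{-2\beta|z-c|^2}(J_+J_-)^{1/2}\exp\Big(\beta V\cdot(b-a)-\frac\beta2|V|^2\Big)\mathrm dz .$$
Here $J_+J_-=\det(I-\frac14V'^2)\ge(1-|h|^2|z|^2)^3\ge\mathrm e^{-C|h|^2|z|^2}$.

Restrict the integral to $|z-c|\le r-1$ and apply Jensen's inequality. The result is at least
$$\exp\Big(\beta\,\mathrm E[V(c+\zeta)]\cdot(b-a)-\frac\beta2\mathrm E|V(c+\zeta)|^2-C|h|^2\Big),$$
where $\mathrm E$ is the expectation over $\zeta$.

We have $\mathrm E[V(c+\zeta)]=h-(h\cdot c)c$. Since $|a|=|b|$, we have $c\cdot(b-a)=0$, so the first term is exactly $\beta h\cdot(b-a)$. The variance of $V(c+\zeta)$ is at most $C|h|^2/\beta$. Finally,
$$|h-(h\cdot c)c|^2=|h|^2-(2-|c|^2)(h\cdot c)^2\le|h|^2-(h\cdot c)^2 .$$
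This proves (6). ∎

## 5 Block spins on exponentially large boxes

**In this section $\beta$ is large, and $o(1)$ refers to $\beta\to\infty$, uniformly in $L$ and in the configuration.** A set of sites is *$r$-separated* if distinct points are at distance at least $r$.

**Definition 5.1.** A family of events $(E(x))_{x\in T_L}$, depending on $\beta$ and $L$, is *$u$-sparse* if there is a positive function $p(\beta)\to0$ such that
$$\mathbb P\Big(\bigcap_{x\in\mathcal X}E(x)\Big)\le p(\beta)^{|\mathcal X|}$$
for all large $\beta$, all $L\ge20\ell_u$ and all $10\ell_u$-separated sets $\mathcal X$.

The union of two $u$-sparse families is $u$-sparse, with $2\sqrt p$ in place of $p$. Indeed, one of the two events must occur at half of the points of $\mathcal X$.

**Lemma 5.2.** (a) Let $1\le r\le L/2$. Let $W(y)\in[0,b]$ be random variables with $\mathbb E\prod_{y\in\mathcal Y}W(y)\le1$ for all $r$-separated $\mathcal Y$. Then for non-empty $\mathcal A\subset T_L$ and $a>1$,
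$$\mathbb P\Big(\sum_{y\in\mathcal A}W(y)\ge a|\mathcal A|\Big)\le\exp\Big(-\frac{(a\log a-a+1)|\mathcal A|}{16\,br^2}\Big).$$

(b) Let $E$ be $u'$-sparse and $\delta>0$. For large $\beta$, all $L\ge20\ell_{u'}$ and all $\mathcal A$, the probability that $E(y)$ occurs for at least $\delta|\mathcal A|$ points of $\mathcal A$ is at most $\exp(-|\mathcal A|/\ell_{u'}^2)$. Consequently, for $u>u'$, the events that $E(y)$ occurs for a fraction at least $\delta$ of $\Lambda_{\ell_u}(x)$ form a $u$-sparse family.

*Proof.* (a) Cut each coordinate circle into arcs of length between $\lceil r\rceil$ and $2\lceil r\rceil-1$. Sort the sites by their positions within the arcs. This partitions $\mathcal A$ into $n\le16r^2$ sets, each $r$-separated.

Let $\tau=b^{-1}\log a$. By convexity, $\mathrm e^{\tau W}\le1+(a-1)W/b$. Expanding the product gives, for each class $\mathcal Y$,
$$\mathbb E\,\mathrm e^{\tau\sum_{\mathcal Y}W}\le\mathrm e^{|\mathcal Y|(a-1)/b}.$$
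By Hölder's inequality, $\mathbb E\,\mathrm e^{(\tau/n)\sum_{\mathcal A}W}\le\mathrm e^{|\mathcal A|(a-1)/(bn)}$. Markov's inequality finishes the proof.

(b) Apply (a) with $W=\mathbf 1_E/p$, $b=1/p$, $a=\delta/p$ and $r=10\ell_{u'}$. We have $(a\log a-a+1)/b\ge\delta(\log(\delta/p)-1)\to\infty$. For the last statement, take for $\mathcal A$ the disjoint union of the boxes $\Lambda_{\ell_u}(x)$, $x\in\mathcal X$. ∎

**Lemma 5.3.** Let $0\le u'<u$ and $\delta>0$, and write $\ell=\ell_u$, $\ell'=\ell_{u'}$, $\Delta=u-u'$. For a site $x$, let $\langle\cdot\rangle$ be the average over $y\in\Lambda_\ell(x)$, and let $X(y)=M_{\ell'}(y)-M_\ell(x)$. Outside a $u$-sparse family of events,
$$\langle(n\cdot X)^2\rangle\le\Delta\big(1-\langle(n\cdot s)^2\rangle\big)+\delta\quad\text{for all }n\in S^2, \tag{7}$$
$$\langle|X|^4\rangle\le C_1\Delta^2, \tag{8}$$
where $C_1$ is absolute.

*Proof.* Constants other than $C_0,C_1$ may depend on $\Delta$. Let $\kappa>0$ be small. Put $\ell''=\ell/\beta\ge\ell'$ and $Y(y)=M_{\ell'}(y)-M_{\ell''}(y)$.

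• We first show that, outside a $u$-sparse family,
$$\langle|X-Y|^2\rangle\le\kappa\qquad\text{and}\qquad H_{\Lambda_{2\ell}(x)}\le\kappa\ell^2. \tag{9}$$
The second bound follows from (5) with $\vartheta=\frac12$, applied to a union of boxes.

For the first, note that $X(y)-Y(y)=M_{\ell''}(y)-M_\ell(x)$. By Lemma A.1(b),
$$\langle|X-Y|^2\rangle=\sum_i\langle\nabla s^i,B_x\nabla s^i\rangle,$$
where $B_x\ge0$ is supported on the edges of $\Lambda_{3\ell}(x)$ and $\operatorname{tr}B_x\le C\log\beta$. For $x$ in a $10\ell$-separated set $\mathcal X$ these supports are disjoint. So $B=(2C\log\beta)^{-1}\sum_{x\in\mathcal X}B_x$ has norm at most $\frac12$ and trace at most $\frac12|\mathcal X|$. By (4), the first bound fails at all points of $\mathcal X$ with probability at most $\exp\big(|\mathcal X|(\frac32-c\kappa\beta/\log\beta)\big)$.

• By Lemma A.1(a), $Y(y)=\sum_eF_{e-y}\nabla s_e$, where $F$ is supported on the edges of $\Lambda_{2\ell''}(0)$ and $\|F\|^2/\beta\le\Delta+o(1)$. For fixed $\lambda\in\mathbb R^3$ put
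$$\Gamma_\lambda(y)=\frac1\beta\sum_eF_{e-y}^2\big(|\lambda|^2-(\lambda\cdot\bar s_e)^2\big),$$
$$W_\lambda(y)=\exp\Big(\lambda\cdot Y(y)-\tfrac12\Gamma_\lambda(y)-C_0|\lambda|^2\|F\|^2\beta^{-2}\Big).$$
Then $0\le\Gamma_\lambda\le|\lambda|^2(\Delta+o(1))$ and $W_\lambda\le\mathrm e^{2|\lambda|}$.

Let $\mathcal Y$ be $4\ell''$-separated. The translates $F_{\cdot-y}$, $y\in\mathcal Y$, have disjoint supports. Theorem 2.7 with $h_e=\beta^{-1}\lambda\sum_{y\in\mathcal Y}F_{e-y}=O(\beta^{-1/2})$ gives $\mathbb E\prod_{\mathcal Y}W_\lambda\le1$. As $\ell/\ell''\to\infty$, Lemma 5.2(a) shows that
$$\langle W_\lambda\rangle\le1+\kappa \tag{10}$$
outside a $u$-sparse family. We may assume (9), and (10) for finitely many $\lambda$.

• We prove (7). Shifting the box by at most $2\ell''$ changes the average of a bounded function by $O(1/\beta)$. By (9), replacing $\bar s_e$ by the spin at an endpoint of $e$ changes the average by at most $C\sqrt\kappa$. Hence, for $n\in S^2$,
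$$\langle\Gamma_n\rangle\le\Delta\big(1-\langle(n\cdot s)^2\rangle\big)+C\sqrt\kappa+o(1).$$
For small $\tau>0$, the bounds $\cosh z\ge1+z^2/2$ and $\mathrm e^{-z}\ge1-z$ give
$$\tfrac12(W_{\tau n}+W_{-\tau n})\ge1+\tfrac{\tau^2}2\big((n\cdot Y)^2-\Gamma_n\big)-C\tau^4-o(1).$$
With (9) and (10) we obtain
$$\langle(n\cdot X)^2\rangle\le\Delta\big(1-\langle(n\cdot s)^2\rangle\big)+C\tau^2+2\kappa\tau^{-2}+C\sqrt\kappa+o(1).$$
Choose first $\tau$ and then $\kappa$ small. Both sides of (7) are uniformly Lipschitz in $n$, so it suffices to use a finite net of directions.

• For (8), take for $\lambda$ the coordinate vectors multiplied by $\pm\Delta^{-1/2}$. Then (10) gives $\langle\cosh(Y^i/\sqrt\Delta)\rangle\le(1+\kappa)\mathrm e^{1/2+o(1)}\le2$. Hence $\langle(Y^i)^4\rangle\le48\Delta^2$. Since $|X|^4\le8|Y|^4+32|X-Y|^2$, the bound (8) follows if $\kappa\le\Delta^2$. ∎

**Theorem 5.4.** For $0\le u<\frac{\sqrt5-1}2$ and $\delta>0$, the family $\{|M_{\ell_u}(x)|^2<\psi(u)-\delta\}$ is $u$-sparse.

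*Proof.* For $u=0$ the events are empty, so let $u>0$. The function $\psi$ is decreasing and $\psi(u)>0$. In this proof constants may depend on $u$.

Let $\Delta=u/N$ and $u_j=j\Delta$. We show by induction on $j\le N$ that
$$E_j(x)=\big\{|M_{\ell_{u_j}}(x)|^2<\psi(u_j)-jK\Delta^{3/2}\big\}$$
is $u_j$-sparse. The constant $K$ is fixed below and does not depend on $N$. We take $N$ so large that $\Delta$ is small and $NK\Delta^{3/2}\le\min\{\delta,\psi(u)/2\}$. The case $j=N$ then proves the theorem.

The events $E_0(x)$ are empty. Assume the claim for $j$. Write
$$v=u_{j+1},\qquad r=\big(\psi(u_j)-jK\Delta^{3/2}\big)^{1/2},\qquad m=M_{\ell_v}(x),\qquad X(y)=M_{\ell_{u_j}}(y)-m,$$
and let $\langle\cdot\rangle$ be the average over $\Lambda_{\ell_v}(x)$. Note that $\psi(u)/2\le r^2\le1$. By Lemmas 5.2(b) and 5.3, the following hold outside a $v$-sparse family:

- $|m+X(y)|\ge r$ for all but a fraction $\Delta^2$ of the points $y$;
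- (7) and (8) for the pair $(u_j,v)$, with $\delta=\Delta^2$;
- (7) for the pair $(0,v)$, with $\delta=\Delta$.

Also $|\langle X\rangle|\le C\ell_{u_j}/\ell_v\le\Delta^2$ for every configuration.

First, $|m|\ge\langle|m+X|\rangle-\langle|X|\rangle\ge r-C\sqrt\Delta\ge r/2$. Let $n=m/|m|$ and let $X^\perp$ be the component of $X$ orthogonal to $n$. For every $X\in\mathbb R^3$,
$$|m+X|\le|m|+n\cdot X+\frac{|X^\perp|^2}{2|m|}+\frac{C|X|^3}{|m|^2}.$$
This is Taylor's formula if $|X|\le|m|/2$, and it follows from the triangle inequality otherwise. Averaging, using (8) and squaring, we get
$$r^2\le|m|^2+\langle|X^\perp|^2\rangle+C\Delta^{3/2}. \tag{11}$$

Put $S=\langle(n\cdot s)^2\rangle$ and $w=|m|^2+v$. Summing (7) over two orthonormal vectors orthogonal to $n$ gives
$$\langle|X^\perp|^2\rangle\le\Delta(1+S)+2\Delta^2 .$$
Inequality (7) for the pair $(0,v)$ in direction $n$ reads $S-|m|^2\le v(1-S)+\Delta$. Hence $S\le w/(1+v)+\Delta$. Inserting both bounds in (11) and adding $u_j$ yields
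$$\frac1{1+u_j}-jK\Delta^{3/2}\le w\Big(1+\frac\Delta{1+v}\Big)+C\Delta^{3/2}\le w\,\frac{1+v}{1+u_j}+C\Delta^{3/2}.$$
Therefore $w\ge\frac1{1+v}-(jK+C)\Delta^{3/2}$. The last constant $C$ depends only on $u$, and we take $K$ equal to it. Then $E_{j+1}(x)$ does not occur. ∎

## 6 Small values of the smoothed field

If $m_t(x)$ is small while the block spins on a slightly smaller scale are long, then those block spins have a large variance. Lemma A.2 gives the cost of this.

*Proof of Theorem 2.9.* Write $t=\ell_u$. Then $u\le7/(4\pi)<0.56$, so
$$\psi(u)+u=\frac1{1+u}>0.64 . \tag{12}$$
Let $\Delta>0$ be a small absolute constant, fixed below. Put $u'=0$ if $u<2\Delta$. Otherwise let $u'$ be the multiple of $\Delta$ in $(u-2\Delta,u-\Delta]$. Only finitely many values of $u'$ occur, so the estimates below are uniform in $t$. With $\ell'=\ell_{u'}$ we have, for large $\beta$,
$$t_0\le t/\ell'\le\mathrm e^{4\pi\Delta\beta}.$$

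Write $\omega=\omega_{t,x}$ and
$$m'=\sum_y\omega(y)M_{\ell'}(y),\qquad V=\sum_y\omega(y)|M_{\ell'}(y)|^2-|m'|^2 .$$
By Lemma A.2, $|m'-m_t(x)|\le0.02$.

The weights $\omega$ are at most $Ct^{-2}$ and are supported in a box with between $t^2$ and $Ct^2$ sites. By Theorem 5.4 and Lemma 5.2(b),
$$\sum_y\omega(y)|M_{\ell'}(y)|^2\ge\psi(u')-0.005\ge\psi(u)-0.005$$
outside an event of probability at most $\exp(-\mathrm e^{4\pi\Delta\beta})$. If $u'=0$, this holds for every configuration. Outside that event, $|m_t(x)|\le\frac1{10}$ implies $V\ge\psi(u)-0.02$.

We have $V=\sum_i\mathcal V(s^i)$, where
$$\mathcal V(f)=\frac12\sum_{y,y'}\omega(y)\omega(y')\big(A_{\ell'}f(y)-A_{\ell'}f(y')\big)^2 .$$
Represent each difference by Lemma A.1(b), with $\ell=2Rt$. This gives $\mathcal V(f)=\langle\nabla f,B\nabla f\rangle$ with $B\ge0$ and $\operatorname{tr}B\le C(1+\Delta\beta)$, where $C$ does not depend on $\Delta$.

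Replace $B$ by $\Pi B\Pi$, where $\Pi$ is the orthogonal projection onto gradients on $T_L$. This preserves $\mathcal V$ and does not increase the trace. Now $\|B\|\le\frac1{24}$ by Lemma A.2. Applying (4) to $23B$ gives
$$\mathbb P\big(V\ge\psi(u)-0.02\big)\le\exp\Big(-\tfrac{23}2\beta\,(\psi(u)-0.02)+C(1+\Delta\beta)\Big).$$

By (12), $\frac{23}2(\psi(u)-0.02)\ge7.13-4\pi u$. Also $\mathrm e^{4\pi u\beta}=t^2$. Choose $\Delta$ so that $C\Delta\le0.1$ in the last display. For large $\beta$, the two probabilities then add up to at most $t^2\mathrm e^{-7\beta}$. ∎

## 7 The charge at the lattice scale

We write $Q-D(m_{t_0})$ as the sum of an odd density that vanishes wherever the local energy is below $\varepsilon-\delta$. **In this section $0<\delta<\min\{\varepsilon,1\}$.**

**7.1.** Let $g_\tau=(1-\tau)m_{t_0}+\tau\tilde s$ and
$$\nu_p=q_p-\int_p\alpha(\tilde s)\cdot(\partial_1\tilde s\times\partial_2\tilde s)+\int_0^1\!\!\int_p\varphi(g_\tau)\det(\partial_\tau g_\tau,\partial_1g_\tau,\partial_2g_\tau).$$
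This is an odd density whose range $r_0\in\mathbb N$ is absolute, and $|\nu_p|\le C$. By (1),
$$\sum_p\nu_p=Q-D(m_{t_0}). \tag{13}$$

Let $\gamma=1/(8r_0)$. Call an edge *rough* if $|\nabla s_e|>\gamma$. Call a plaquette $p$ *active* if $\Lambda_{r_0}(p)$ contains a rough edge. If $p$ is not active, all spins in $\Lambda_{r_0}(p)$ are within $\frac12$ of one of them. Then $|g_\tau|\ge\frac12$ on $p$, and so $\nu_p=0$.

**Lemma 7.2.** Let $s$ be a non-exceptional configuration on $\mathbb Z^2$, constant outside a finite set, with $H(s)<\varepsilon$. Then $\sum_p\nu_p=0$.

*Proof.* We have $Q=0$ by the definition of $\varepsilon$. Lemma A.2 with $\ell'=1$ gives
$$1-|m_t(x)|^2\le\frac{2H(s)}{24}<\frac7{12}$$
for all $x$ and all $t\ge t_0$. So $D(m_t)$ does not depend on $t$, by (1). As $t\to\infty$, the gradient of $m_t$ is $O(t^{-3})$ and is supported on a set of area $O(t^2)$. Hence $D(m_{t_0})=0$, and (13) applies. ∎

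The density $\nu$ may still contain neutral groups of small energy. We remove these by averaging over clusters.

**7.3.** Fix $N\in\mathbb N$ with $N\gamma^2/(8r_0^2)\ge7$. Let $K\ge3$ be a large integer, depending on $\delta$, to be fixed below. Put
$$a_*=(4K+1)^N(r_0+2),\qquad r=5Ka_*,\qquad r_1=(N+2)r,$$
and assume $L\ge4r_1$.

Join two active plaquettes if their distance is at most $r$, and call the connected components *clusters*. If $p$ belongs to a cluster with at most $N$ elements, let $\bar\nu_p$ be the average of $\nu$ over that cluster. Otherwise let $\bar\nu_p=\nu_p$. The construction commutes with reflections. So $\bar\nu$ is an odd density of range $r_1$, with $|\bar\nu_p|\le C$ and $\sum_p\bar\nu_p=\sum_p\nu_p$.

**Lemma 7.4.** If $s$ is non-exceptional and $H_{\Lambda_{r_1}(p)}<\varepsilon-\delta$, then $\bar\nu_p=0$.

*Proof.* We may assume that $p$ is active. Let $\mathcal C$ be its cluster. If $|\mathcal C|>N$, there are more than $N$ active plaquettes within distance $Nr$ of $p$. An edge makes at most $4r_0^2$ plaquettes active, so the energy in $\Lambda_{r_1}(p)$ would be at least $7$. Hence $|\mathcal C|\le N$, and we have to show that $\sum_{\mathcal C}\nu=0$.

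We first group the elements of $\mathcal C$. Start with $a=r_0+2$, and choose one corner of each plaquette of $\mathcal C$ as a *centre*. As long as two centres are at distance at most $4Ka$, delete one of them and multiply $a$ by $4K+1$. At the end $a\le a_*$, the centres are more than $4Ka$ apart, and each plaquette of $\mathcal C$ is within distance $a$ of exactly one centre.

Fix a centre $x$. An active plaquette within distance $3Ka$ of $x$ belongs to $\mathcal C$, by the choice of $r$. It is therefore within distance $a$ of $x$. Consequently, every rough edge in $x+[-Ka,Ka]^2$ lies within distance $a+1$ of $x$.

Let $\Gamma_n$ be the boundary of $x+[-n,n]^2$. The loops with $2a\le n\le Ka$ are disjoint, and their total energy is less than $7$. So one of them satisfies
$$n\sum_{e\subset\Gamma_n}|\nabla s_e|^2\le\frac{14}{\log(K/2)}.$$
By Lemma A.3, the restriction of $s$ to $x+[-n,n]^2$ extends to a configuration $s'$ on $\mathbb Z^2$, constant outside a finite set, whose additional edges have total energy at most $C/\log(K/2)$. We fix $K$ so large that this energy is less than $\min\{\delta,\gamma^2/2\}$.

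Then $H(s')<\varepsilon$, and none of the additional edges is rough. In particular, $s'$ is non-exceptional. For plaquettes within distance $a$ of $x$, the values of $\nu$ for $s$ and $s'$ agree, since $a+r_0\le n$.

A plaquette that is active for $s'$ is within distance $a+1+r_0\le2a$ of $x$ and is active for $s$. Hence it is within distance $a$ of $x$. By Lemma 7.2 applied to $s'$, the sum of $\nu$ over the plaquettes of $\mathcal C$ within distance $a$ of $x$ is zero. Summing over the centres finishes the proof. ∎

*Proof of Theorem 2.6.* By Lemma 7.4 and (5) with $\vartheta=1-\delta$,
$$\mathbb E[\bar\nu_p^2]\le C\,\mathbb P\big(H_{\Lambda_{r_1}(p)}\ge\varepsilon-\delta\big)\le C_\delta\,\mathrm e^{-(1-\delta)(\varepsilon-\delta)\beta}.$$
Apply (13) and Lemma 2.5, and use that $\delta$ is arbitrary. ∎

## 8 The lower bound

We use the Kolmogorov–Rogozin inequality [17] in the following form. Write $\operatorname{Con}(X)=\sup_z\mathbb P(z\le X\le z+\frac12)$. Then independent real random variables satisfy
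$$\operatorname{Con}\Big(\sum_jX_j\Big)\le C\Big(\sum_j\big(1-\operatorname{Con}(X_j)\big)\Big)^{-1/2}.$$

*Proof of Theorem 2.3.* Constants may depend on $\delta$. Choose a non-exceptional configuration $\sigma$ on $\mathbb Z^2$ with $Q(\sigma)\ne0$ and $H(\sigma)<\varepsilon+\delta$. Let $k$ be such that $\sigma_y$ equals a fixed vector $n_0$ for $|y|_\infty\ge k$.

For $L\ge4k$, place $J=\lfloor L/2k\rfloor^2\ge cL^2$ translates of $[-k,k]^2$ by vectors of $2k\mathbb Z^2$ in the torus, with disjoint interiors. Let $\mathcal G$ be generated by the spins that are not interior to any of these squares. Let $Q_j$ be the sum of $q_p$ over the $j$-th square. Given $\mathcal G$, the $Q_j$ are independent and $Q-\sum_jQ_j$ is constant.

Let $\kappa>0$ be small. Call a square *good* if all its boundary spins are within $\kappa$ of one of them, say $n$. By (5), each square is good with probability $1-o(1)$, uniformly in $L$. By Markov's inequality, at least half of the squares are good, except on an event of probability $\pi(\beta)\to0$.

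For a good square choose a rotation $O$ with $On_0=n$. Let $U_0$ be the event that all interior spins are within $\kappa$ of $n$. Let $U_1$ be the event that they are within $\kappa$ of the corresponding spins of $O\sigma$. The charge is continuous at non-exceptional configurations. So, if $\kappa$ is small enough:

- on $U_0$, the square has energy less than $\delta$, and $|Q_j|<\frac14$;
- on $U_1$, it has energy less than $\varepsilon+2\delta$, and $|Q_j-Q(\sigma)|<\frac14$.

With normalised area measure, the conditional partition function of the square is at most $1$. Hence
$$\mathbb P(U_0\mid\mathcal G)\ge c\,\mathrm e^{-\delta\beta},\qquad\mathbb P(U_1\mid\mathcal G)\ge c\,\mathrm e^{-(\varepsilon+2\delta)\beta}.$$
It follows that, for a good square,
$$\operatorname{Var}(Q_j\mid\mathcal G)\ge\tfrac14\mathbb P(U_0\mid\mathcal G)\,\mathbb P(U_1\mid\mathcal G)\ge c\,\mathrm e^{-(\varepsilon+3\delta)\beta}.$$
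Summing over the good squares gives $\mathbb E[Q^2]\ge cL^2\mathrm e^{-(\varepsilon+3\delta)\beta}$.

An interval of length $\frac12$ cannot contain values of $Q_j$ from both $U_0$ and $U_1$. So, conditionally on $\mathcal G$, each good square has $1-\operatorname{Con}(Q_j)\ge c\,\mathrm e^{-(\varepsilon+2\delta)\beta}$. The interval $[-T,T]$ contains at most $3T$ integers. The Kolmogorov–Rogozin inequality therefore gives
$$\mathbb P(|Q|\le T)\le\pi(\beta)+CTL^{-1}\mathrm e^{(\varepsilon+2\delta)\beta/2}.$$
Replacing $\delta$ by $\delta/4$ absorbs the constants for large $\beta$. ∎

## 9 The dislocation energy

Let $\mathfrak a$ be the potential kernel of simple random walk on $\mathbb Z^2$. It has the symmetries of the lattice, $\mathfrak a(0)=0$, and $\sum_{y\sim x}(\mathfrak a(y)-\mathfrak a(x))=4\cdot\mathbf 1_{\{x=0\}}$. We use the values
$$\mathfrak a(1,0)=1,\qquad\mathfrak a(1,1)=\frac4\pi,\qquad\mathfrak a(2,0)=4-\frac8\pi,$$
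and the expansion $\mathfrak a(z)=\frac2\pi\log|z|+\text{const}+O(|z|^{-2})$ in the Euclidean norm; see [19, §15] and [13, Theorem 4.4.4].

*Proof of Theorem 2.2.* If $H(s)$ is small, then $|\tilde s|\ge\frac12$ and $|Q|\le C\int|\nabla\tilde s|^2=2CH(s)<1$. Hence $\varepsilon>0$.

• For the upper bound we first construct a planar configuration with two antiparallel neighbours. Let $x=(1,0)$ and
$$g(z)=\frac\pi2\big(\mathfrak a(z-x)-\mathfrak a(z)\big).$$
Then $g(0)=-g(x)=\frac\pi2$, $g=O(|z|^{-1})$ and $\nabla g=O(|z|^{-2})$. Summation by parts gives
$$\frac12\sum_e(\nabla g_e)^2=\pi\,(g(0)-g(x))=\pi^2 .$$
The values of $\mathfrak a$ show that $|\nabla g_e|$ equals:

- $\pi$ on the edge from $0$ to $x$;
- $\pi-2$ on the four vertical edges at $0$ and $x$;
- $4-\pi$ on the two other horizontal edges at $0$ and $x$, and on the two edges from $(0,\pm1)$ to $(1,\pm1)$.

Let $d(z)=\frac12z^2-1+\cos z\ge0$. The configuration $(\sin g,0,\cos g)$ has energy
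$$\sum_e(1-\cos\nabla g_e)\le\pi^2-d(\pi)-4d(\pi-2)-4d(4-\pi)=6.5754\ldots$$
Multiply $g$ by a smooth cutoff that varies on a scale $k$. This changes the energy by $o(1)$ as $k\to\infty$. We obtain a configuration $s$, constant outside a finite set, with $H(s)<6.578$ and $s_x=-s_0$.

• We show that arbitrarily close to $s$ there is a configuration with $Q\neq0$. Let $z$ be the third vertex of a triangle that contains the edge from $0$ to $x$. Then $s_z\ne\pm s_0$. For small $\kappa>0$, replace $s_x$ by
$$-\frac{s_0+\kappa s_z}{|s_0+\kappa s_z|}.$$
Now $s_0,s_x,s_z$ are coplanar and pairwise linearly independent, and the origin lies in the relative interior of their convex hull.

Take a box that contains the non-constant part of $s$ well inside it. Perturb all other spins in this box slightly, so that every other triangle in the box carries three linearly independent spins. This is possible because each such triangle has at most two vertices in $\{0,x,z\}$. The triangles not contained in the box carry almost equal spins.

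Finally, move $s_x$ slightly to one side or the other of the plane spanned by $s_0$ and $s_z$. Both resulting configurations are non-exceptional. The signed area of the triangle $0,x,z$ is close to $2\pi$ in one of them and close to $-2\pi$ in the other, while all other areas vary continuously. So the two charges differ by $1$, and one of them is non-zero. If all perturbations are small, both energies are below $6.58$. ∎

## A Deterministic estimates

**Lemma A.1.** Let $1\le\ell'\le\ell$, $x\in\mathbb Z^2$ and $f:\mathbb Z^2\to\mathbb R$.

(a) $|A_{\ell'}f(x)-A_\ell f(x)|\le\Big(\sqrt{\tfrac1{2\pi}\log(\ell/\ell')}+C\Big)\|\nabla f\|_{\Lambda_{2\ell}(x)}$.

(b) If $|y-x|_\infty\le\ell$, then $|A_{\ell'}f(y)-A_\ell f(x)|^2\le C\big(1+\log(\ell/\ell')\big)\|\nabla f\|^2_{\Lambda_{3\ell}(x)}$.

*Proof.* (a) Let $0<\tau\le1$. By the Cauchy–Schwarz inequality in polar coordinates, the averages of $\tilde f$ over the circles of radii $\tau\ell'$ and $\tau\ell$ around $x$ differ by at most
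$$\sqrt{\tfrac1{2\pi}\log(\ell/\ell')}\;\|\nabla f\|_{\Lambda_{2\ell}(x)}.$$
Integrating against $2\tau\,\mathrm d\tau$ gives the same bound for the averages over the discs of radii $\ell'$ and $\ell$. By the Poincaré inequality, the average over the disc of radius $\ell$ differs from $A_\ell f(x)$ by at most $C\|\nabla f\|_{\Lambda_{2\ell}(x)}$. The same holds for $\ell'$.

(b) Apply (a) at $y$. Then compare $A_\ell f(y)$ with $A_\ell f(x)$ by the Poincaré inequality in $\Lambda_{3\ell}(x)$. ∎

**Lemma A.2.** There exist $R,t_0\ge1$ and a radial probability density $\rho\in C_c^\infty(\mathbb R^2)$, supported in the disc of radius $R$, with the following property. Define $\omega_{t,x}$ as in 2.4. For $\ell'\ge1$, $t\ge t_0\ell'$, $x\in\mathbb R^2$ and $f:\mathbb Z^2\to\mathbb R$,
$$\operatorname{Var}_{\omega_{t,x}}(A_{\ell'}f)\le\frac1{24}\|\nabla f\|^2_{\Lambda_{Rt}(x)} .$$
Moreover, $\big|\sum_y\omega_{t,x}(y)(M_{\ell'}(y)-s_y)\big|\le0.02$ for every configuration $s$.

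*Proof.* The density $\rho_0(z)=\pi^{-1}(1+|z|^2)^{-2}$ is the stereographic image of normalised area on $S^2$. The first non-zero eigenvalue of $S^2$ is $2$, the Dirichlet integral is conformally invariant, and a point has capacity zero. So, as in [11],
$$\operatorname{Var}_{\rho_0}(g)\le\frac1{8\pi}\int_{\mathbb R^2}|\nabla g|^2\qquad(g\in H^1_{\rm loc}(\mathbb R^2)).$$
Choose $\kappa>0$ with $(1+\kappa)/(8\pi)<\frac1{25}$. By cutting off $\rho_0$ and normalising, we find $\rho$ with $\rho\le(1+\kappa)\rho_0$. Then $\operatorname{Var}_\rho\le(1+\kappa)\operatorname{Var}_{\rho_0}$.

We claim that for some $R_1$,
$$\operatorname{Var}_\rho(g)\le\frac1{25}\int_{|z|\le R_1}|\nabla g|^2\quad\text{for all }g .$$
Otherwise there are functions $g_n$ with $\rho$-mean $0$, $\rho$-variance $1$ and $\int_{|z|\le n}|\nabla g_n|^2<25$. They are bounded in $H^1$ of every disc. By Rellich's theorem, a subsequence has a limit with $\rho$-variance $1$ and Dirichlet integral at most $25$. This contradicts the choice of $\kappa$.

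Take $R_1$ also larger than the radius of the support of $\rho$, and let $R=R_1+4$. Apply the claim to $g=\tilde f(x-t\,\cdot)$. Let $y(z)$ be the site nearest to $z$. Writing differences as sums along lattice paths shows that
$$\int_{|z-x|\le R_1t}\big|\tilde f(z)-A_{\ell'}f(y(z))\big|^2\mathrm dz\le C\ell'^2\|\nabla f\|^2_{\Lambda_{Rt}(x)} .$$
The rescaled density is at most $Ct^{-2}$. Hence
$$\operatorname{Var}_{\omega_{t,x}}(A_{\ell'}f)^{1/2}\le\Big(\frac15+\frac{C\ell'}t\Big)\|\nabla f\|_{\Lambda_{Rt}(x)} .$$
Finally, translating $\omega_{t,x}$ by at most $\ell'$ changes it by at most $C\ell'/t$ in $\ell^1$. Both assertions follow for large $t_0$. ∎

**Lemma A.3.** Let $n\ge2$, let $s$ be a configuration on $[-n,n]^2\cap\mathbb Z^2$, and let $\Gamma$ be the boundary of the square. Suppose that
$$\eta^2:=n\sum_{e\subset\Gamma}|\nabla s_e|^2\le\frac1{100}.$$
Then $s$ extends to a configuration on $\mathbb Z^2$, constant outside a finite set, whose additional edges have total energy at most $C\eta^2$.

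*Proof.* Let $b$ be one of the spins on $\Gamma$. By the Cauchy–Schwarz inequality, all spins on $\Gamma$ are within $\sqrt8\,\eta$ of $b$. For $|y|_\infty\ge n$ put
$$G(y)=b+\Big(2-\frac{|y|_\infty}n\Big)_+\Big(\tilde s\Big(\frac{ny}{|y|_\infty}\Big)-b\Big).$$
Then $G=s$ on $\Gamma$, $G=b$ for $|y|_\infty\ge2n$, and $|G|\ge\frac12$.

For an edge $e$ in the annulus $n\le|y|_\infty\le2n$, the radial projections of its endpoints are within distance $2$ of each other along $\Gamma$. So $|\nabla G_e|$ is at most $\sqrt8\,\eta/n$ plus the sum of $|\nabla s|$ over at most three edges of $\Gamma$. The annulus has at most $Cn^2$ edges, and each edge of $\Gamma$ is used at most $Cn$ times. Hence $\sum_e|\nabla G_e|^2\le C\eta^2$, and $G/|G|$ is the required extension. ∎
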